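\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{GRAVITATING LUMPS IN THE FREEDMAN--SCHWARZ MODEL:\\ A THRESHOLD FOR NON-ABELIAN HAIR}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Static spherically symmetric magnetic solitons and black holes of ${\cal N}=4$ $SU(2)\times SU(2)$ gauged supergravity are studied for arbitrary gauge couplings. The complete solutions are determined exactly. Non-Abelian hair of finite energy is shown to exist if and only if a single gauge field is excited and its coupling $g_1$ satisfies $g_2^2<2g_1^2$. Below this threshold there are solitons and black holes with any number of nodes, and their accumulation rate is found in closed form. For $g_2=0$ this proves the existence of the excited states of the Chamseddine--Volkov monopole, so far known numerically.
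\end{abstract}

\section{Introduction}

Gravitating Yang-Mills (YM) fields tend to form infinite towers of solutions labeled by a node number. The first such tower was found by Bartnik and McKinnon (1988), and many others are described in the review~\cite{G}. A case of special interest for string theory is the Freedman--Schwarz (FS) model~\cite{FS}, a gauged supergravity with two $SU(2)$ fields and two couplings $g_1,g_2$. For $g_2=0$ it admits the supersymmetric monopole of Chamseddine and Volkov~\cite{CV}, which Maldacena and N\'u\~nez~\cite{MN} interpreted as the dual of ${\cal N}=1$ gauge theory.

Non-supersymmetric solutions with $g_2=0$ were explored by Gubser, Tseytlin and Volkov~\cite{GTV}; see also~\cite{G,CMMS}. Their numerical integration gives regular solitons for $0<b<1/2$, where the YM function is $w=1-br^2+\dots$ at the origin. It gives black holes for horizon data with $R_h^2+w_h^2>1$, where $R$ is the radius of the two-sphere. Both families contain discrete subfamilies of finite energy, in which $w$ decays exponentially. Radu~\cite{Radu} noticed that $R^2+w^2-1$ obeys a linear equation. This explains why $R$ cannot grow when the above bounds are reversed, but it does not show that any solution is regular. For imaginary $g_2$, Bogomol'nyi equations were derived by Volkov and Maison~\cite{VM}, and supersymmetric deformations of the monopole in ten dimensions were recently constructed rigorously in~\cite{FG}. We know of no existence proof for the excited solutions of~\cite{GTV}, and of no study of their fate for real $g_2\neq0$.

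The aim of this paper is to treat all real couplings, with either one or both gauge fields excited. We find exactly which data give complete solutions, and show that the tower of finite-energy solutions survives for $g_2^2<2g_1^2$ and disappears entirely beyond this value. We use Radu's equation, and the shooting argument is of the kind introduced for the Einstein-Yang-Mills system in~\cite{SW,BFM}. The new ingredients are a trapping region for the YM functions and a monotonicity property of $e^\phi|w|$.

\section{Freedman--Schwarz monopoles}

\subsection{Field equations}

For purely magnetic fields the axion can be set to zero, and the lagrangian is
\[
L=-\frac14{\cal R}+\frac12(\partial\phi)^2-\frac{e^{2\phi}}4\sum_{i=1,2}\frac{F_i^2}{g_i^2}+\frac{g_1^2+g_2^2}{8}\,e^{-2\phi}.
\]
We take
\[
ds^2=\ell^2e^{2\phi}\left(e^{2X}dt^2-dr^2-R^2d\Omega\right),
\]
\[
A_i=w_i\,(T_1\sin\theta\,d\varphi-T_2\,d\theta)+T_3\cos\theta\,d\varphi ,
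\]
with all functions depending on $r$. Here $w_i\equiv0$ is the Abelian monopole, while $w_i\equiv\pm1$ is a pure gauge and may be dropped. From now on $i$ runs over the retained fields; if there is only one, we call it the first. Set
\[
\ell^2=2\sum_ig_i^{-2},\qquad c_i=\frac{2}{g_i^2\ell^2},\qquad \lambda=\frac{\ell^2}2(g_1^2+g_2^2),\qquad \av{a}=\sum_ic_ia_i .
\]
Then $\sum c_i=1$ and $\lambda c_i\ge1$. Explicitly,
\begin{equation}\label{lam}
\lambda=1+\frac{g_2^2}{g_1^2}\quad\mbox{(one field)},\qquad
\lambda=\frac{(g_1^2+g_2^2)^2}{g_1^2g_2^2}\ge4\quad\mbox{(two fields)}.
\end{equation}
It is convenient to use
\[
v_i=1-w_i^2,\quad h=2\phi+X,\quad f=h',\quad S=R^2e^h,\quad k=\frac{S'}S=f+\frac{2R'}R,
\]
\[
N=\frac{R'^2+\av{w'^2}}{R^2},\qquad U=\lambda+\frac2{R^2}-\frac{\av{v^2}}{R^4}.
\]
The reduced lagrangian is proportional to $S(k^2-X'^2-2N+U)$, as in~\cite{GTV} for $\lambda=1$. It leads to the equations
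\begin{align}
(e^hw_i')'&=-e^hw_iv_i/R^2,\label{w}\\
(e^hRR')'&=e^h\left(1-\av{w'^2}-\av{v^2}/R^2\right),\label{R}\\
(Sf)'&=S\left(\lambda+2\av{w'^2}/R^2+\av{v^2}/R^4\right),\qquad (SX')'=0,\label{f}
\end{align}
and to the constraint
\begin{equation}\label{con}
k^2=X'^2+2N+U .
\end{equation}
Equations (\ref{R}) and (\ref{f}) give $k'+k^2=U$, so that
\begin{equation}\label{k}
k'=-X'^2-2N\le0 .
\end{equation}
Combining (\ref{w}) and (\ref{R}) one finds
\begin{equation}\label{Q}
(e^hQ')'=2e^hQ/R^2,\qquad Q=R^2-\av{v}.
\end{equation}
For one field and $\lambda=1$ this is Radu's equation~\cite{Radu}.

\subsection{Origin and horizon}

A {\em soliton} starts at a regular origin, where
\begin{equation}\label{or}
\begin{gathered}
w_i=1-b_ir^2+O(r^4),\qquad R=r-\Big(\av{b^2}+\frac\lambda{36}\Big)r^3+O(r^5),\\
f=\frac{\lambda+12\av{b^2}}3\,r+O(r^3).
\end{gathered}
\end{equation}
A {\em black hole} starts at a non-degenerate horizon, where
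\begin{equation}\label{hor}
w_i=w_{ih}+O(r^2),\qquad R=R_h+O(r^2),\qquad f=1/r+O(r).
\end{equation}

These local solutions are standard (compare~\cite{BFM}). At the origin use the unknowns $(1-w_i)/r^2$, $(R-r)/r^3$ and $f/r$; at the horizon use $w_i$, $R$ and $f-1/r$. In both cases (\ref{w})--(\ref{f}) become a system $ru'=\Phi(r,u)$ with $\Phi$ analytic, whose linearization at $r=0$ has only non-positive eigenvalues. By the Briot--Bouquet theorem, each zero of $\Phi(0,\cdot)$ then starts exactly one analytic solution, and this depends analytically on the data $b_i$ or $(w_{ih},R_h)$.

The quantity $S^2(k^2-2N-U)$ is conserved. Hence (\ref{con}) holds with $X'=0$ for solitons and with $X'=S'(0)/S>0$ for black holes. In both cases $S\phi'$ vanishes at $r=0$ and increases by (\ref{f}), so $\phi'>0$ and $f>0$.

Define
\[
Q_0=1-2\av{b}\quad\mbox{(soliton)},\qquad Q_0=R_h^2+\av{w_h^2}-1\quad\mbox{(black hole)}.
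\]
This is the leading Taylor coefficient of $Q$. The Frobenius exponents of (\ref{Q}) are $2,-1$ at an origin and $0,0$ at a horizon, so $Q\equiv0$ if $Q_0=0$. Otherwise (\ref{Q}) shows that $Q$ and $Q'$ have the sign of $Q_0$ for all $r>0$.

\subsection{Coupling threshold}

The affine parameter of a radial light ray is $\int e^hdr$. We call a solution {\em complete} if this integral diverges at the upper end of its maximal interval $0<r<r_{\max}$.

\begin{theorem}\label{t1}
A soliton is complete if and only if all $b_i\ge0$ and $\av{b}\le1/2$. A black hole is complete if and only if all $|w_{ih}|\le1$ and $R_h^2+\av{w_h^2}\ge1$.

If a complete solution has $Q_0>0$, then $R^2/r\to2/\sqrt\lambda$ and $\phi'\to\sqrt\lambda/2$. Each non-constant $w_i$ has finitely many nodes and tends to zero, with either
\[
rw_i'/w_i\to-1/2\quad\mbox{(slow decay)}\qquad\mbox{or}\qquad w_i'/w_i\to-\sqrt\lambda\quad\mbox{(fast decay)}.
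\]
If $Q_0=0$ and there is one field, then $w\to0$, $R\to1$ and $k\to\sqrt{\lambda+1}$.
\end{theorem}

Now drop the pure gauge fields. The YM energy density is proportional to $e^h\av{2w'^2+v^2/R^2}$. The terms which distinguish it from that of the Abelian monopole are measured by
\[
E=\int_1^\infty e^h\,\av{w'^2+w^2/R^2}\,dr .
\]
We say that a complete solution has {\em finite-energy hair} if $0<E<\infty$. For $Q_0>0$, Theorem~\ref{t1} shows that this means exponential decay of the non-zero $w_i$, which is the criterion for finite energy found in~\cite{GTV}.

\begin{theorem}\label{t2}
Finite-energy hair exists if and only if $\lambda<3$, that is, if and only if one gauge field is excited and $g_2^2<2g_1^2$. More precisely:

(a) If $\lambda\ge3$, then $e^\phi\av{w^2}^{1/2}$ is non-decreasing for every complete solution, and $E=\infty$ unless all $w_i$ vanish identically.

(b) If $1\le\lambda<3$, then for each $n\ge0$ there is a soliton with finite-energy hair and exactly $n$ nodes. For each $n\ge0$ and each $w_h\in(0,1)$ there is such a black hole. The values $Q_{0,n}$ of $Q_0$ for any such sequence of solitons, or of black holes with fixed $w_h$, satisfy
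\begin{equation}\label{rate}
\lim_{n\to\infty}\frac1n\ln Q_{0,n}=-\pi\,\frac{\sqrt{\lambda+9}-\sqrt{\lambda+1}}{\sqrt{3-\lambda}} .
\end{equation}
\end{theorem}

For $g_2=0$ the Chamseddine--Volkov monopole, $w=r/\sinh r$, is a solution with $n=0$. Its excitations accumulate at $b=1/2$ according to $\ln(1/2-b_n)\sim-\pi(\sqrt5-1)\,n$.

\section{Complete solutions}

This section proves Theorem~\ref{t1}. The letters $c,C$ denote positive constants.

\subsection{Expansion of spheres}

Let $\gamma=\phi'+R'/R=(k-X')/2$ be the logarithmic derivative of the area radius $\ell Re^\phi$.

\begin{lemma}\label{l1}
A solution is complete if and only if $k>0$ on its maximal interval. In this case $r_{\max}=\infty$ and $\gamma>0$, and for $r\ge2$
\begin{equation}\label{bds}
f\ge c,\qquad R^2\le Cr,\qquad h\le Cr,\qquad |w_i|\le e^{Cr}.
\end{equation}
\end{lemma}

{\em Proof.} From (\ref{k}) and $X''=-kX'$ one gets $\gamma'=\gamma X'-N$. This gives the focusing equation
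\[
\left(e^{-h}(Re^\phi)'\right)'=-Re^{\phi-h}\left(\phi'^2+\av{w'^2}/R^2\right)<0 .
\]
So the area radius is a strictly concave function of the affine parameter. If that parameter is unbounded, a positive concave function must increase. Hence $\gamma>0$ and $k=2\gamma+X'>0$.

Conversely, let $k>0$. By (\ref{k}), $k$ decreases and $N$ is integrable away from $r=0$. The Cauchy--Schwarz inequality then gives $|\ln R|\le C(1+\sqrt r)$ there, and consequently $|w_i|\le Ce^{C\sqrt r}$. On bounded intervals (\ref{con}) now bounds $N$, and therefore $f$. Thus $r_{\max}=\infty$, and the solution is complete because $h$ increases.

Since $k\le k(1)$ for $r\ge1$, we have $h=\ln S-2\ln R\le Cr$. The inequality $(Sf)'\ge\lambda S$ gives
\[
f(r)\ge\lambda\int_1^re^{-k(1)(r-\rho)}d\rho\ge c\qquad(r\ge2).
\]
Finally, (\ref{R}) implies $(RR')'+fRR'\le1$, so $RR'\le C$. \hfill$\Box$

\medskip
Since $\phi$ and $X$ do not decrease, $r$ grows at a bounded rate along any geodesic in the region $r\ge1$. So for a complete solution no geodesic at all reaches infinity at finite affine parameter.

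\subsection{Incomplete solutions}

Suppose that the data violate the conditions of Theorem~\ref{t1} but the solution is complete. There are two cases.

If $b_i<0$ or $|w_{ih}|>1$, put $Y=|w_i|$ and $G(Y)=Y(Y^2-1)$. By (\ref{w}), $Y>1$ and $Y'>0$ for $r>0$. If $Q_0<0$, put $Y=-Q$ and $G(Y)=2Y$. Then $Y'>0$, and $0<Y<1$ by the definition of $Q$.

In both cases $P=e^hY'$ is positive and satisfies $P'=e^hG(Y)/R^2$, and the integral $\int_1^\infty Y'dr/G(Y)$ converges. As $P$ increases, (\ref{bds}) gives
\[
P(r)\le\int_r^{r+1}e^hY'\,d\rho\le e^{Cr}.
\]
Now $(P'/P)(Y'/G)=1/R^2$. Using $R^2\le Cr$ and the Cauchy--Schwarz inequality, we obtain for $L\to\infty$
\[
cL\le\left(\int_L^{2L}\frac{dr}R\right)^2\le\int_L^{2L}\frac{P'}P\,dr\int_L^{2L}\frac{Y'}{G(Y)}\,dr\le CL\cdot o(1).
\]
This is a contradiction, so the conditions are necessary.

\subsection{Trapping of the gauge field}

Assume now that the conditions hold, so that $Q\ge0$. We must prevent $w_i$ from leaving the interval $(-1,1)$. Let a dot denote $R\,d/dr$, and put
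\[
p_i=Rw_i',\qquad s=R',\qquad K=kR,\qquad \kappa=K-3s,\qquad y=1+\kappa .
\]
Equations (\ref{w})--(\ref{f}) give
\begin{align}
\dot w_i&=p_i,\qquad \dot p_i=(1-y)p_i-w_iv_i,\label{p}\\
\dot s&=1+s^2-Ks-\av{p^2+v^2}/R^2,\label{s}\\
\dot y&=-1-\kappa(\kappa+2s)+\lambda R^2+\av{3p^2+2v^2}/R^2 .\label{y}
\end{align}

\begin{lemma}\label{l2}
On the whole maximal interval $k>0$ and
\begin{equation}\label{trap}
s<1,\qquad y>\tfrac75v_i,\qquad |3p_i+w_iv_i|<2v_i .
\end{equation}
If $w_i\equiv\pm1$, the conditions with that index are omitted.
\end{lemma}

{\em Proof.} The last condition means that both functions $D_\pm=(2\pm w_i)v_i\pm3p_i$ are positive. Omitting the index, we find from (\ref{p})
\begin{equation}\label{D}
\dot D_+=aD_++(2+w)v\left(y-\tfrac75v\right)+\tfrac2{15}v(1-w)(1-w+3w^2),
\end{equation}
where $a=(4-4w-3w^2)/3-y$. The equation for $D_-$ follows from $(w,p)\to(-w,-p)$.

{\em Start.} At a horizon $s,p_i\to0$ and $y\to+\infty$, so (\ref{trap}) holds for small $r$. At an origin, (\ref{or}) gives $s<1$, $D_->0$, $v_i\sim2b_ir^2$ and
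\[
y\sim\left(7\av{b^2}+\tfrac5{12}\lambda\right)r^2,\qquad
7\av{b^2}+\tfrac5{12}\lambda\ge\sqrt{\tfrac{35}3\lambda c_i}\;b_i>\tfrac{14}5b_i .
\]
So the second condition holds for small $r$, and the inhomogeneous terms in (\ref{D}) are positive. Since $a=-1+O(r^2)$, the integrating factor of (\ref{D}) behaves like $r$. As $D_+\to0$ at the origin, $D_+>0$ for small $r$.

{\em Continuation.} Let $r_*$ be the first point where one of the inequalities becomes an equality. Up to $r_*$ we have $|p_i|\le v_i$, that is $|\dot w_i|\le1-w_i^2$. Hence $v_i>0$ at $r_*$ too. From $Q\ge0$ and $\lambda c_i\ge1$ we get $\lambda R^4\ge\lambda\av{v}^2\ge\av{v^2}$. The constraint then gives
\[
K^2\ge2s^2+2+\lambda R^2-\av{v^2}/R^2\ge2s^2+2\ge(1+|s|)^2 .
\]
Since $K$ is initially positive, $K\ge1+|s|$ up to $r_*$. We exclude each equality in turn.

(i) If $s=1$, then $\dot s=2-K-\av{p^2+v^2}/R^2$. This is negative: $K\ge2$, and $K>2$ if all $v_i$ vanish. So $s$ cannot have reached $1$ from below.

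(ii) Suppose $y=7v/5$ for one of the fields. If $\kappa\ge0$, then $s\le1$ gives $1+\kappa(\kappa+2s)\le y^2$. If $\kappa<0$, then $\kappa+2s=K-s\ge1$ gives $1+\kappa(\kappa+2s)\le y$. Because $\lambda c_i\ge1$, the last two terms in (\ref{y}) add up to at least $2\sqrt{3p^2+2v^2}$. With $\zeta=|p|/v\le1$ we obtain
\[
\frac{\dot y-\frac75\dot v}{v}\ge2\sqrt{2+3\zeta^2}-\max\left(\tfrac75,\tfrac{49}{25}v\right)-\tfrac{14}5|w|\zeta .
\]
The right side is positive, since
\[
\tfrac75(1+2\zeta)\le\tfrac75\sqrt{\tfrac{11}6}\,\sqrt{2+3\zeta^2}<2\sqrt{2+3\zeta^2},
\]
\[
\tfrac{49}{25}(1-w^2)+\tfrac{14}5|w|\zeta\le\tfrac{49}{25}+\zeta^2<2\sqrt{2+3\zeta^2}.
\]
So $y-7v/5$ cannot have reached zero from above.

(iii) If $D_\pm=0$, then (\ref{D}) gives $\dot D_\pm>0$, which is again impossible.

Thus $r_*$ does not exist, and $K\ge1+|s|$ everywhere. \hfill$\Box$

\medskip
By Lemma~\ref{l1} the solution is complete. We also have $\av{v^2}\le\av{v}\le R^2$, which gives $U>\lambda$, and $RR'=Q'/2-\av{ww'}\ge-\av{v}/R\ge-R$. Together with (\ref{con}) and Lemma~\ref{l2}, this yields
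\begin{equation}\label{use}
k>\sqrt\lambda,\qquad |R'|\le1,\qquad |w_i'|\le v_i/R,\qquad 0<f\le(1+\sqrt2)k .
\end{equation}

\subsection{Asymptotic behavior}

We use the elementary fact that $Y'+\alpha Y=\beta$, with $\alpha\to\alpha_\infty>0$ and $\beta\to\beta_\infty$, implies $Y\to\beta_\infty/\alpha_\infty$.

Let $Q_0>0$. Since $R^2\le Q+1$,
\begin{equation}\label{Qlow}
Q''+fQ'=2Q/R^2\ge2Q/(Q+1).
\end{equation}
For $r\ge1$ the function $f$ is bounded and $Q$ increases. Hence $Q'$ is bounded below at large $r$, and $Q,R\to\infty$. By (\ref{use}), $N\to0$ and $S$ grows exponentially, so $X'\to0$. Then (\ref{con}) gives $k,f\to\sqrt\lambda$, and (\ref{Qlow}) gives $Q'\to2/\sqrt\lambda$. This proves the statements about $R$ and $\phi$.

Consider one field $w\not\equiv0$. Its zeros are simple, and between them $z=-w'/w$ obeys
\begin{equation}\label{z}
z'=z^2-fz+v/R^2 .
\end{equation}
Call the half-line $Q>25$ the {\em far zone}. There $R>5$, $f\ge k-2/R>3/5$ and $v/R^2<1/25$. Therefore $z'<0$ at $z=3/10$, while $z'>0$ for $z<0$. Once $z<3/10$ in the far zone, $z$ stays bounded and below $3/10$, and $w$ has no further zeros. Just after any zero $z$ is large and negative. So there is at most one zero in the far zone, and exactly one of the following holds:
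\begin{itemize}
\item[(S)] $z<3/10$ at some point of the far zone;
\item[(F)] $w\neq0$ and $z\ge3/10$ throughout the far zone.
\end{itemize}

At large $r$, equation (\ref{z}) reads $z'=z(z-\sqrt\lambda)+o(1)(1+|z|)$. In case (F), $z\to\sqrt\lambda$: an excess over this value at large $r$ would make $z$ blow up, and a deficit would take it below $3/10$. This is the fast decay.

In case (S), $z\to0$. Suppose $w$ is not constant and, without loss of generality, positive at large $r$. If $z$ stayed negative, $w$ would increase. But $|v'|\le2v/R=o(v)$, so $e^hwv/R^2\to\infty$. Then (\ref{w}) would give $e^hw'\to-\infty$, a contradiction. Hence $z$ becomes positive, and it remains so by (\ref{z}). Thus $v$ increases to some $v_\infty>0$. The equation
\[
(rz)'+(f-z-1/r)\,rz=rv/R^2
\]
gives $rz\to v_\infty/2$. It follows that $w\to0$ and $v_\infty=1$. This is the slow decay.

Finally, let $Q_0=0$ with one field. Then $R^2=v$, and (\ref{w}) becomes $w''+fw'+w=0$ with $c\le f\le C$ for $r\ge2$. Since $(w'^2+w^2)'=-2fw'^2$, the function $w'$ is square integrable with bounded derivative, and $w'\to0$. Then $w$ has a limit, which the equation forces to be zero. Hence $R\to1$, $N\to0$, $X'\to0$ and $k^2\to\lambda+1$. Theorem~\ref{t1} is proved.

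\section{Finite-energy hair}

\subsection{Counting nodes}

Let $1\le\lambda<3$, so that there is one field. We parameterize solitons by $Q_0\in(0,1]$, and black holes with fixed $w_h\in(0,1)$ by $Q_0\in(0,26]$. Let $n(Q_0)$ be the number of nodes, and put
\[
f_*=\sqrt{\lambda+1},\qquad \omega=\tfrac12\sqrt{3-\lambda},\qquad \mu=\tfrac12\big(\sqrt{\lambda+9}-f_*\big).
\]
Here $\mu$ is the positive root of $\mu^2+f_*\mu=2$, and $\omega^2=1-f_*^2/4$.

\begin{lemma}\label{l3}
As $Q_0\to0$, one has $n(Q_0)/\ln(1/Q_0)\to\omega/(\pi\mu)$.
\end{lemma}

{\em Proof.} Fix a small $\eta>0$. By Theorem~\ref{t1}, the solution with $Q_0=0$ has $k^2<\lambda+1+\eta$ at some point $r_\eta>0$. By continuity and (\ref{k}), the same inequality holds for all $r\ge r_\eta$ when $Q_0$ is small. The number of nodes in $[0,r_\eta]$ stays bounded as $Q_0\to0$. Since (\ref{Q}) is linear, $Q(r_\eta)/Q_0$ and $Q'(r_\eta)/Q_0$ tend to positive limits.

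Let $J$ be the interval from $r_\eta$ to the point where $Q=\eta$. With $x=w/R$ and $\delta=Q/R^2\in(0,1]$, one has $1/R^2=1+x^2-\delta$, and (\ref{con}) becomes
\[
k^2-\lambda-1=X'^2+2N+2x^2-\delta^2 .
\]
On $J$ we have $\delta^2\le\delta\le\eta(1+x^2)$, so $N$, $x^2$ and $\delta$ are $O(\eta)$. Therefore
\[
1/R^2=1+O(\eta),\qquad v/R^2=1+O(\eta),\qquad f=f_*+O(\sqrt\eta)\qquad\mbox{on }J.
\]
The function $u=Q'/Q>0$ obeys $u'=2/R^2-fu-u^2$. After an initial interval of length independent of $Q_0$, it equals $\mu+O(\sqrt\eta)$. Consequently
\[
|J|=\left(1/\mu+O(\sqrt\eta)\right)\ln(1/Q_0)+O_\eta(1).
\]

Write $w=A\cos\vartheta$ and $w'=-A\sin\vartheta$ with $A>0$. Then
\begin{equation}\label{th}
\vartheta'=\sin^2\vartheta+(v/R^2)\cos^2\vartheta-f\sin\vartheta\cos\vartheta .
\end{equation}
On $J$ this equals $1-\frac12f_*\sin2\vartheta+O(\sqrt\eta)$, which is positive because $f_*<2$. So consecutive nodes in $J$ are at distance $\pi/\omega+O(\sqrt\eta)$.

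Beyond $J$, equations (\ref{use}) and (\ref{Qlow}) show that the far zone is reached within a distance bounded independently of $Q_0$. By (\ref{th}) this stretch contains a bounded number of nodes, and the far zone contains at most one. Hence
\[
n(Q_0)=\left(\frac{\omega}{\pi\mu}+O(\sqrt\eta)\right)\ln\frac1{Q_0}+O_\eta(1),
\]
and $\eta$ is arbitrary. \hfill$\Box$

\subsection{The tower of excitations}

We prove Theorem~\ref{t2}(b). Given a solution, choose a point in its far zone beyond all nodes; in case (S), choose it with $z<3/10$. Nearby solutions have the same number of nodes before this point. Therefore:
\begin{itemize}
\item near a solution of type (S) with $m$ nodes, all solutions are of type (S) with $m$ nodes;
\item near a solution of type (F) with $m$ nodes, all solutions have $m$ or $m+1$ nodes.
\end{itemize}
In particular, $n(Q_0)$ is lower semicontinuous and locally bounded.

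At the right end of the parameter interval the solution is nodeless and of type (S). For solitons it is $w\equiv1$. For black holes the whole exterior lies in the far zone, and $z=0$ at the horizon.

For a given integer $n\ge0$, the set of parameters with at most $n$ nodes is thus closed and non-empty. By Lemma~\ref{l3} it is bounded away from zero, so it has a least element $Q_{0,n}$. The corresponding solution cannot be of type (S), since slightly smaller parameters would then belong to the set. So it is of type (F), and $0<E<\infty$. All smaller parameters give at least $n+1$ nodes, so this solution has at least $n$ nodes, and hence exactly $n$.

For any sequence of finite-energy solutions with $n\to\infty$, local boundedness forces $Q_0\to0$. (Black holes with $Q_0>25$ are of type (S) and do not occur.) Lemma~\ref{l3} now gives (\ref{rate}).

\subsection{An exact solution at the threshold}

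At $\lambda=3$ the soliton with $b=1/2$ is elementary:
\begin{equation}\label{ex}
w=1/\cosh r,\qquad R=\tanh r,\qquad e^\phi=\cosh r,\qquad X=0 .
\end{equation}
Indeed, $S=\sinh^2r$, $N=1/\sinh^2r$ and $U=2+2\coth^2r$, and (\ref{w})--(\ref{con}) follow by substitution. In terms of $\rho=\sinh r$ the metric is
\[
ds^2=\ell^2\left[(1+\rho^2)\,dt^2-d\rho^2-\rho^2d\Omega\right],
\]
so its spatial sections are flat. For this solution $e^\phi w$ is constant. It is the borderline case of the following argument.

\subsection{No hair beyond the threshold}

We prove Theorem~\ref{t2}(a). Let $\lambda\ge3$, and consider a complete solution with one or two fields, not all identically zero. Put
\[
W=\av{w^2}^{1/2},\qquad x=\frac WR,\qquad \epsilon=\frac{\av{v}}{R^2},\qquad m=\frac{\av{v^2}}{R^4},\qquad Z=1-2\epsilon+m .
\]
Then $W(0)>0$ and $1/R^2=x^2+\epsilon$. Also $m\ge\epsilon^2$, so
\[
Z\ge(1-\epsilon)^2=Q^2/R^4 .
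\]
Where $W>0$, we have $W'^2\le\av{w'^2}$ and $\av{w^2v}=W^2-\av{w^4}\le W^2\av{v}$. Equation (\ref{w}) then implies
\begin{equation}\label{W}
W''+fW'\ge-\epsilon W .
\end{equation}
From (\ref{f}),
\begin{equation}\label{phi}
\phi''+k\phi'=\tfrac12(\lambda+m)+\av{w'^2}/R^2 .
\end{equation}
We show that $\Delta=W'+\phi'W$ is positive for $r>0$, except for the solution (\ref{ex}), where it vanishes.

At an origin, (\ref{or}) gives
\[
\Delta'(0)=\frac\lambda6+2\av{b^2}-2\av{b}\ge\frac{\lambda-3}6+2\Big(\av{b}-\frac12\Big)^2 .
\]
By (\ref{lam}), $\lambda=3$ requires one field, so this is positive except for (\ref{ex}). At a horizon, (\ref{W}) and (\ref{phi}) give $W''(0)\ge-\epsilon W/2$ and $\phi''(0)=(\lambda+m)/4$. Hence $\Delta'(0)\ge W(\lambda-1+Z)/4>0$.

Suppose $\Delta$ has a first positive zero. Up to this point $e^\phi W$ increases, so $W>0$ there, and $W'=-\phi'W$. Equations (\ref{W}) and (\ref{phi}) give
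\[
\Delta'/W\ge f\phi'-\phi'^2+\phi''-\epsilon=-\gamma^2+N+\tfrac12(\lambda+m)-\epsilon .
\]
Since $k=2\gamma+X'$, the constraint (\ref{con}) can be written as
\begin{equation}\label{con2}
4\gamma^2+4\gamma X'=2N+\lambda+1+2x^2-Z .
\end{equation}
Eliminating $N$, we obtain
\begin{equation}\label{Del}
\Delta'/W\ge\gamma^2-1-x^2+2\gamma X'+Z .
\end{equation}
On the other hand, $W'=-\phi'W$ and the Cauchy--Schwarz inequality give
\[
N\ge\frac{R'^2}{R^2}+x^2\phi'^2\ge\frac{x^2\gamma^2}{1+x^2}.
\]
Put $B=(4+2x^2)/(1+x^2)>2$. Inserting the last bound into (\ref{con2}) yields
\[
B(\gamma^2-1-x^2)\ge\lambda-3-Z-4\gamma X' .
\]
Together with (\ref{Del}), this gives
\begin{equation}\label{key}
B\,\Delta'/W\ge(\lambda-3)+(B-1)Z+(2B-4)\gamma X' .
\end{equation}
All three terms are non-negative, because $\gamma>0$ by Lemma~\ref{l1}. They vanish together only if $\lambda=3$, $X'=0$ and $Q=0$, which is the solution (\ref{ex}). In all other cases $\Delta'>0$ at the first zero of $\Delta$, which is impossible.

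Thus $e^\phi W$ is positive and non-decreasing, and so is $e^hW^2=e^X(e^\phi W)^2$ for $r>0$. Using $R^2\le Cr$, we conclude that
\[
E\ge\int_2^\infty\frac{e^hW^2}{R^2}\,dr\ge c\int_2^\infty\frac{dr}r=\infty .
\]
This completes the proof of Theorem~\ref{t2}. In particular, for one field with $g_2^2\ge2g_1^2$, a complete solution with $w\not\equiv0$ has no nodes at all.

\section{Conclusion}

The spherical magnetic sector of the FS model has a simple structure. Completeness is decided by explicit inequalities at the origin or horizon, and the existence of finite-energy hair by the single number $\lambda$. The threshold can be traced to the throat $w=0$, $R=1$, where the dilaton gradient damps the YM function at the rate $\sqrt{\lambda+1}$. For $\lambda<3$ the motion is underdamped and produces the tower. The exponent (\ref{rate}) diverges as $\lambda\to3$, and the inequality (\ref{key}) shows that beyond this point no finite-energy solution survives, even far from the throat. Since the two gauge groups can be interchanged, the more strongly coupled one can always carry such hair, and the other can do so exactly when the ratio of the squared couplings is less than two.

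Several questions remain open. We have not proved that the finite-energy solution with a given number of nodes is unique, or that the node number is monotone in $b$. In particular, the numerical observation that for $g_2=0$ the first node appears exactly at $b=1/6$ is not derived here. Stability, dyons and solutions without spherical symmetry were not considered.

\end{document}
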